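\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\SB}{\mathcal S_{\mathrm{BN}}}
\newcommand{\Is}{I^{\sharp}}
\newcommand{\In}{I^{\natural}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^{2}}
\newcommand{\ord}{\operatorname{ord}}

\title{Instanton concordance invariants:\\ handles, crosscaps and cables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kronheimer and Mrowka's concordance homomorphisms $f_r$ satisfy $f_r(K)\le g+r\delta_+$ when $K$ bounds a surface of genus $g$ with $\delta_+$ positive double points. We prove the optimal inequality, $f_r(K)\le r(g+\delta_+)$, together with its counterpart for their fractional ideals, and we extend it to non-orientable surfaces. Nevertheless $f_r$ is not linear in $r$: the family has infinite rank. As an application, the $(2k,1)$-cable of the right-handed trefoil has non-orientable four-genus exactly $k$. We also calculate the ideals of all positive three-stranded torus knots, proving Kronheimer and Mrowka's conjecture for the $(3,4)$ torus knot.
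\end{abstract}

\tableofcontents

\section{Introduction}

\subsection*{Genus and double points}

In \cite{KM}, Kronheimer and Mrowka use instanton homology over the ring $\cR=\F_2[T_0^{\pm1},\dots,T_3^{\pm1}]$ to attach to a knot $K\subset S^3$ a fractional ideal $z^\sharp(K)$, invariant under concordance. There is a reduced version $z^\natural(K)$ over $\SB=\cR/\langle T_0-T_1\rangle$, and both have variants for a base change $\sigma$. Write $T=T_0$, and put
\begin{gather*}
P=T_1T_2T_3+T_1T_2^{-1}T_3^{-1}+T_1^{-1}T_2T_3^{-1}+T_1^{-1}T_2^{-1}T_3,\\
V=T^2+T^{-2},\qquad L=P+V,\qquad J=\langle P,L\rangle .
\end{gather*}
The principal result of \cite{KM} is that $P^gL^{\delta_+}$ lies in the ideal whenever $K$ bounds an oriented, normally immersed surface in $B^4$ with genus $g$ and $\delta_+$ positive double points.

A base change $\sigma:\SB\to\cS$ to a valuation ring, with $\sigma(P)$ and $\sigma(L)$ non-zero, yields a concordance homomorphism $f_\sigma=\ord z^\natural_\sigma$. The result then reads
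\[
f_\sigma(K)\le \pi g+\lambda\delta_+,\qquad \pi=\ord\sigma(P),\quad\lambda=\ord\sigma(L).
\]
Examples B and C of \cite[Section 6]{KM} are the homomorphisms $f_r$, $0<r\le1$, for which $(\pi,\lambda)=(1,r)$, and a limiting homomorphism $f_*$, for which $\lambda=1$ and $\pi$ is infinitely larger than $\lambda$. Kronheimer and Mrowka ask whether $f_*(K)$ can exceed the slice genus $g_s(K)$.

The topological problem behind this question was solved by Daemi and Scaduto \cite{DS2}. Using the Chern--Simons filtration, they showed that an immersed disk may need arbitrarily many more than $g_s(K)$ positive double points. With Imori, Sato and Taniguchi \cite{DISST}, they later recovered the invariants of \cite{KM} from equivariant instanton homology, and showed that for two-bridge knots these are determined by the signature. Our first theorem answers the question for all knots.

\begin{theorem}\label{thm:ideal}
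Let $S\subset[0,1]\times S^3$ be a connected, oriented, normally immersed cobordism from a knot $K_0$ to a knot $K_1$, with genus $g$ and $\delta_+$ positive double points. Let $z$ be either $z^\sharp_\sigma$ or $z^\natural_\sigma$, for any base change to a domain in which $P$ and $L$ are non-zero. Then
\[
J^{\,g+\delta_+}\,z(K_0)\subset z(K_1).
\]
For a valuation ring, therefore, $f_\sigma(K_1)-f_\sigma(K_0)\le\min(\pi,\lambda)(g+\delta_+)$. In particular,
\[
|f_r(K)|\le r\,g_s(K)\qquad\text{and}\qquad |f_*(K)|\le g_s(K).
\]
\end{theorem}

This is optimal for every pair $(g,\delta_+)$, because the torus knot $K_{2,2\ell+1}$ has $z^\natural=J^\ell$ and bounds a surface of each type with $g+\delta_+=\ell$.

\subsection*{Non-orientable surfaces}

Let $S$ be a connected, normally immersed cobordism between knots, orientable or not. If it has $\delta$ double points, and normal Euler number $\nu$ relative to the zero framings, set
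\[
\eta(S)=-\tfrac12\chi(S)+\tfrac12\delta-\tfrac14\nu .
\]
This is an integer, equal to $g+\delta_+$ in the orientable case. A bound for $f_\sigma$ in terms of $\eta$ is obtained in \cite{KM} under the hypothesis $\sigma(T_0)=1$, which forces $\lambda=\pi$ and excludes $f_r$ and $f_*$. We replace this hypothesis by the right one.

\begin{theorem}\label{thm:nonor}
If $\lambda\le\pi$, then every such cobordism from $K_0$ to $K_1$ satisfies
\[
f_\sigma(K_1)-f_\sigma(K_0)\le\lambda\,\eta(S).
\]
If the valuation is real and $\lambda>\pi>0$, the inequality fails for some $S$, whatever constant is put in place of $\lambda$.
\end{theorem}

\subsection*{Cables}

These two theorems give $f_r/r$ the same bounds for every $r$, and suggest that $f_r=rf_*$. That is false. Let $C_{p,q}$ be the $(p,q)$-cable of the right-handed trefoil, $p$ being the winding number. Let $\gamma_4(K)$ be the least first Betti number of a smooth, connected, non-orientable surface in $B^4$ with boundary $K$.

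\begin{theorem}\label{thm:cables}
For all $k\ge1$ and $0<r<1$,
\[
f_r\bigl(C_{2k,2k-1}\,\#\,{-K_{2k,2k-1}}\bigr)=\min(kr,1).
\]
Hence $f_{1/2},f_{1/3},\dots$ are linearly independent. Furthermore,
\[
f_*(C_{2k,1})=k\qquad\text{and}\qquad\gamma_4(C_{2k,1})=k .
\]
\end{theorem}

The function $\min(3r,1)$ is the one imagined for a hypothetical knot of genus $1$ in Example E of \cite{KM}. So this function does occur, though never in genus $1$. The calculation of $\gamma_4$ needs the new range of Theorem~\ref{thm:nonor}: we shall see that $f_\sigma(C_{2k,1})\le\pi$ for every $\sigma$, so $\lambda$ must be taken small compared with $\pi$.

\subsection*{Torus knots}

Put
\[
\Psi=L^2+(1+T^{-2})P^2,\qquad \fa=J^3+\langle\Psi\rangle .
\]
It is conjectured in \cite[Section 9]{KM} that $z^\natural(K_{3,4})=\fa$.

\begin{theorem}\label{thm:torus}
For all $k\ge0$, we have $z^\natural(K_{3,3k+1})=\fa^k$ and $z^\natural(K_{3,3k+2})=J\fa^k$.
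\end{theorem}

This also answers, in the negative, the question at the end of \cite[Section 3]{KM}: see Corollary~\ref{cor:G}.

\begin{remarks}
Several of our tools come from earlier work. Daemi and Scaduto \cite{DS2} use minimal reducible instantons on negative-definite cobordisms, and at $T^4=1$ they obtain a non-orientable bound and a recursion for torus knots containing the term $\lfloor w^2/4\rfloor$ that appears below. There are parallel results in knot Floer homology \cite{OSS2} and Khovanov homology \cite{Ballinger}. The band moves on torus knots are Batson's \cite{Batson}. The Borromean knot serves as a model for handles in \cite{OS}, and differences of cables and torus knots are used to prove independence in \cite{OSS}. The lower bound in Theorem~\ref{thm:cables} rests on a phenomenon special to characteristic $2$, found in the surgery formulae of Li and Ye \cite{LY} and Ghosh and Miller Eismeier \cite{GME}.
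\end{remarks}

\section{Review of instanton homology with local coefficients}

\subsection*{Formal properties}

We write $I$ for either $\Is$ or $\In$, and omit the local system. The coefficient ring $\cS$ is a domain with fraction field $F$ in which $P$ and $L$ are non-zero, unless stated otherwise. A subscript $\omega$ records a representative for $w_2$. Cobordisms carry base arcs, which we suppress. We also suppress the overall unit $T^{S\cdot S/2}$ in the weight that \cite{KM-BN} gives to an instanton, so half-integral powers of $T$ may appear as overall factors. The maps do not depend on an orientation of the surface.

The following facts are from \cite{KM-BN,KM}.

\begin{enumerate}
\item[(A)] \emph{Double points.} At a double point one blows up, and adds the maps for $\omega$ and $\omega+E$, where $E$ is the exceptional sphere. More generally, one can give the second term a coefficient $\xi$. A negative twist move then has no effect, while a positive twist move or a finger move multiplies the map by $L_\xi=V+\xi P$. Hence, if a link can be made trivial by $u$ crossing changes, then $L_\xi^u$ annihilates the torsion in its homology. For a link in $S^3$ with $c$ components, $\In$ has rank $2^{c-1}$, and it is free for an unlink.

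\item[(B)] \emph{Homotopy.} For connected oriented surfaces $S$ with given boundary in a simply connected cobordism, the map $P^{-g(S)}L^{-\delta_+(S)}I(S)_\omega\otimes F$ depends only on the homology class of $S$ relative to $\partial S$.

\item[(C)] \emph{Dots.} An oriented point $p$ of $S$ gives an operator $\Lambda_p$, unchanged when $p$ moves along $S$. Reversing its orientation gives $\Lambda_p+P$. Adding an oriented tube from $p$ to $q$ has the effect of $\Lambda_p+\Lambda_q+P$.

\item[(D)] \emph{Excision.} The reduced complex of a connected sum of pairs is homotopy equivalent to the tensor product of the complexes, naturally for cobordisms. A closed surface in a split summand of the $4$-manifold acts as a scalar.

\item[(E)] \emph{Skein triangle.} A positive crossing in a link $K_+$, with oriented smoothing $K_o$ and other smoothing $R$, gives an exact triangle of saddle maps $\In(K_o)\to\In(K_+)\to\In(R)\to\In(K_o)$.

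\item[(F)] \emph{The point class.} The operator defined by $w_2$ of the basepoint $SO(3)$ bundle at a non-singular point is multiplication by $P$. (See also \cite{KM-def}.)
\end{enumerate}

Let $U$ be the unknot. For a knot $K\subset S^3$, choose an immersed annulus $S$ from $U$ to $K$, and put
\[
\iota_K=L^{-\delta_+(S)}I(S)(1)\in I(K)\otimes F ,
\]
where in the unreduced case $1$ is the class of the disk. The definition of the ideal amounts to
\[
z(K)=\{\,a\in F\mid a\,\iota_K\in I(K)/\text{torsion}\,\}.
\]
We say that a homomorphism $I(K_0)\to I(K_1)$ has \emph{multiplier} $a$ if it sends $\iota_{K_0}$ to $a\,\iota_{K_1}$. In that case $a\,z(K_0)\subset z(K_1)$.

We shall twice use the following algebraic observation. Let $C$ be a free differential module over a ring of finite global dimension, and suppose $H(C)$ has projective dimension at most $1$. The two short exact sequences relating cycles and boundaries then show that both are projective. So for any base change there is an exact sequence
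\begin{equation}\label{eq:uct}
0\to H(C)\otimes\cS\to H(C\otimes\cS)\to\operatorname{Tor}_1(H(C),\cS)\to0 .
\end{equation}

\subsection*{Floer's exact triangle}

Let $W_0:Y_0\to Y_1$ be a $2$-handle cobordism, and let $W_1:Y_1\to Y_2$ be a second one, attached along a $(-1)$-framed meridian of the first attaching circle. Both are to be attached away from a link $K$. Let $\omega$ be the cocore of the second handle. Floer's theorem \cite{BD,Scaduto} gives an exact sequence
\begin{equation}\label{eq:floer}
I(Y_0,K)\xrightarrow{\,I(W_0)\,}I(Y_1,K)\xrightarrow{\,I(W_1)_\omega\,}I(Y_2,K)_{\partial\omega}.
\end{equation}
We need this with local coefficients, over an arbitrary base change. The proof in \cite{Scaduto} is written for constant coefficients, and it applies for the following reasons. The auxiliary theta graph excludes reducibles. The pieces that split off in the families of metrics, along $S^3$ or $S^1\times S^2$, are disjoint from the singular set, so their connections have weight $1$. Weights are locally constant on moduli spaces and multiply under gluing. Finally, only parametrized moduli spaces of dimension at most $1$ are used, and these do not meet the codimension-$2$ bubbling along the seams.

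\section{Handles and the ideal of a knot}

\subsection*{The Borromean knot}

Let $B(m,n)$ be the pair obtained from the Borromean rings by doing $m$- and $n$-surgery on the first two components and keeping the third as a knot. Thus $B(0,\infty)$ and $B(\infty,\infty)$ are unknots in $S^1\times S^2$ and $S^3$. For any pair $(Y,K)$, the surgery cobordisms give maps
\[
I\bigl((Y,K)\#B(0,0)\bigr)\xrightarrow{c_1}I\bigl((Y,K)\#B(0,\infty)\bigr)\xrightarrow{c_2}I(Y,K).
\]

\begin{lemma}\label{lem:cap}
The image of $c_2c_1$ contains $J\cdot I(Y,K)$.
\end{lemma}

\begin{proof}
The map $c_2$ is onto, because its $2$-handle cancels a $1$-handle attached away from $K$. So we must show that $J$ annihilates the cokernel of $c_1$.

Apply \eqref{eq:floer} to $B(0,0)$, $B(0,\infty)$ and $B(0,-1)$. The second Borromean component spans a disk that misses the first and meets the knot twice, with opposite signs. The cobordism from $B(0,\infty)$ to $B(0,-1)$ is therefore the blow-up of a crossing change with a negative double point. Write $e_\xi=e+\xi e'$ for the map of this crossing change, as in (A). After an isomorphism that removes the null-homologous curve $\partial\omega$, the second map in \eqref{eq:floer} is $e'$. It remains to show that $Je'=0$.

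Let $r_\xi$ be the map of the reverse crossing change. In either order, the composite of the two cobordisms is obtained from a product by a finger move. In particular, $e_\xi r_\xi=L_\xi$.

We claim that $r_\xi e'=0$. The finger move takes place in a $4$-ball whose boundary meets the surface in a $2$-component unlink. Cut the necks along both components, using (C). This leaves the product cobordism and a split closed surface, both with dots, and the latter acts as a scalar by (D). The dots on the product all lie on one oriented annulus. So $r_\xi e'=\alpha+\beta\Lambda_p$, where $\alpha$ and $\beta$ depend only on the local model, and can be read off from the free module $\Is(U)$. There, by (B), we may replace the finger move by a negative and a positive twist move. By (A), the term $\omega=E$ of a negative twist move is zero. This proves the claim.

We now have $L_\xi e'=e_\xi r_\xi e'=0$. Since $L_0$ and $L_1$ generate $J$, the lemma follows.
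\end{proof}

\subsection*{Proof of Theorem~\ref{thm:ideal}}

Smoothing a positive double point raises the genus by $1$, so we may assume $\delta_+=0$.

Choose $2g$ disjoint arcs in $S$ with ends on $K_0$, avoiding the double points, which are the cores of $g$ standard pairs of bands. Let $N\subset[0,1]\times S^3$ be a regular neighborhood of these arcs and the incoming boundary. As a pair, $N$ is built by attaching $2g$ handles $(D^1\times D^3,D^1\times D^1)$, and its outgoing boundary is the sum of $(S^3,K_0)$ with $g$ copies of $B(0,0)$. The rest of $S$ is an annulus $A$ in the complement of $N$, with only negative double points.

There is a second copy of $N$ in $[0,1]\times S^3$. Its complement $W$ is the composite of $g$ copies of the cobordism in Lemma~\ref{lem:cap}, whose $2$-handles cancel the $1$-handles of $N$. The two systems of arcs are isotopic. Their normal framings can be made to agree by rotating the first system of handles about $S$, since $\pi_1(SO(2))\to\pi_1(SO(3))$ is onto. So we may regard $A$ as an annulus in $W$.

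Let $c$ be the map defined by $W$ and its product annulus, which ends on $K_0$. By Lemma~\ref{lem:cap}, the image of $c$ contains $J^gI(K_0)$. Following the product annulus by any immersed annulus $S_0$ from $K_0$ to $K_1$, we get an annulus $A'\subset W$ with the same boundary as $A$.

The manifold $W$ is simply connected, and $H_2(W)$ is generated by the belt spheres of the $1$-handles. When pushed into $W$, such a sphere meets $A$ in one positive and one negative point, whichever way it is oriented. Smoothing the positive point produces an annulus with one more negative double point, and changes the homology class by that of the sphere. We can therefore arrange that $A$ is homologous to $A'$, without creating positive double points. By (B),
\[
I(W,A)=L^{-\delta_+(S_0)}I(S_0)\circ c\qquad\text{over }F .
\]

Now take $a\in z(K_0)$ and $j\in J^g$. Let $x\in I(K_0)$ represent $a\,\iota_{K_0}$, and choose $y$ with $c(y)=jx$. Then $I(W,A)(y)$ is an element of $I(K_1)$ representing $ja\,\iota_{K_1}$. So $ja\in z(K_1)$. \qed

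\section{Full twists}

Suppose $K_1$ is obtained from $K_0$ by a right-handed full twist along an unknot that has linking number $\pm w$ with $K_0$. Attaching a $(-1)$-framed handle along the unknot gives an embedded annulus from $K_0$ to $K_1$ in $([0,1]\times S^3)\#\CPb$, in the class $\pm wE$. By (B), the reduced maps for $\omega=\emptyset$ and $\omega=E$ have multipliers $B_w$ and $B'_w$ which are the same for all embedded annuli in this class, between any two knots. The sign is immaterial, by complex conjugation. From (A),
\[
(B_0,B_0')=(1,0),\qquad (B_2,B_2')=(V,P).
\]

\begin{proposition}\label{prop:blowup}
We have $\{B_1,B_1'\}=\{T^{1/2},T^{-1/2}\}$, and one of $B_3$, $B_3'$ is $T^{1/2}\Psi$. The same values are multipliers in the unreduced theory. For every $w$, up to a power of $T^{1/2}$, the element $B_w$ lies in $\SB$ and is congruent to $L^{\lfloor w^2/4\rfloor}$ modulo $P$.
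\end{proposition}

\begin{proof}
Take $w$ generic lines in $\CPb$. Form the connected sum of pairs with $[0,1]\times(S^3,U)$ at a point of the first line. Orient the other lines in any way, and join each to the first by an oriented tube. Two lines meet negatively if their orientations agree, and positively otherwise. So if $i$ of the lines are reversed, the resulting annulus has multiplier $L^{i(w-i)}B_{|w-2i|}$. By (C), reversing a line changes the operator for its tube by $P$. Comparing $i=0$ with $i=\lfloor w/2\rfloor$ proves the last statement.

For $w=3$, add up the four choices of orientation. By (C) again,
\begin{equation}\label{eq:sum}
B_3+3L^2B_1=P^2\,n_3 ,
\end{equation}
where $n_w$ is the map defined by the configuration of $w$ lines with no tubes and no dots. Also $B_1=n_1$.

We calculate $n_w$ for $w=1$ and $3$. Blowing up the double points gives a negative-definite manifold $Z$ containing a union $\Sigma$ of $w$ disjoint spheres, each of square $-w$. We must sum over all $\omega$ in the mod $2$ span of the new exceptional classes. By \cite[Section 2]{KM-unknot}, the moduli space of action $\kappa$ on $(Z,\Sigma)$ has formal dimension
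\[
8\kappa-3+\chi(\Sigma)+\tfrac12\Sigma\cdot\Sigma=8\kappa-\tfrac32 .
\]
This is an integer, so it is at least $-1$ when the moduli space is non-empty, with equality just when $\kappa=1/16$. For a generic orbifold metric, the solutions of this action are reducible and, not being flat, regular. This is the usual generic metrics argument \cite[Section 4.3]{DK}, \cite{KM-gtes}; there are no twisted reducibles, because the spheres are independent mod $2$.

Stretch the neck $(S^3,S^1)$ of the connected sum. Its flat connection has stabilizer $S^1$, which adds $1$ to the dimension. A zero-dimensional moduli space therefore consists of the constant solution on the cylinder glued to one of these reducibles. The stabilizer of the reducible absorbs the gluing parameter, so each contributes one point.

A reducible solution orients the components of $\Sigma$, and we normalize it so that the first has its given orientation. Let $s$ be the resulting class of $\Sigma$. The Euler class $e$ of the orbifold $2$-plane bundle satisfies
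\[
2e\equiv s+2\omega\pmod4,\qquad \kappa=-\tfrac14\,e\cdot e ,
\]
and the weight is $T^{\epsilon\, e\cdot s}$ for a universal sign $\epsilon$. The coefficient of $E$ in $s$ is odd and the other coefficients are even. So each orientation gives exactly one $\omega$ and one solution with $\kappa=1/16$, and this has $2e=\pm E$. If the coefficient of $E$ in $s$ is $\pm1$, then $e\cdot s=-1/2$. If it is $3$, then $e\cdot s=3/2$. Thus
\[
n_1=T^{-\epsilon/2},\qquad n_3=T^{3\epsilon/2}+3\,T^{-\epsilon/2},
\]
and \eqref{eq:sum} gives
\[
B_3=T^{-\epsilon/2}\bigl(L^2+(1+T^{2\epsilon})P^2\bigr).
\]
Adding $E$ to $\omega$ changes the sign of $e$ in each case, so $B_1'$ and $B_3'$ are given by the same formulae with $-\epsilon$ in place of $\epsilon$. The calculation for $w=1$ and $3$ is the same in the unreduced theory.
\end{proof}

\section{Calculation for torus knots}

We prove Theorem~\ref{thm:torus} together with the formula $z^\natural(K_{2,2\ell+1})=J^\ell$, which is known \cite{KM,DISST}. We work over $\SB$.

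Let $s=2$ or $3$, and put $N=s(s-1)$. Let $A_n$ be the closure of the $s$-strand braid given by the first $n$ letters of $aaa\cdots$ or $abab\cdots$ respectively, where $a$ and $b$ are the positive generators. So $A_{n+N}$ is obtained from $A_n$ by a full twist. The last crossing of $A_{n+1}$ gives an exact triangle
\[
\In(A_n)\to\In(A_{n+1})\to\In(R_n)\to\In(A_n).
\]
At the level of the smoothed crossing in $R_n$, a circle around the braid encloses only $s-2$ strands. So $R_{n+N}\cong R_n$, and inspection shows that $R_n$ is an unknot, except that it is a $2$-component unlink when $s=3$ and $n\equiv0,5\pmod 6$.

The saddle from $A_n$ to $A_{n+1}$ splits a component when $n$ is odd ($s=2$), or when $n\equiv2,4,5\pmod6$ ($s=3$). Otherwise it merges two components.

\begin{lemma}\label{lem:pd}
For $n\ge0$, the module $\In(A_n)$ is torsion-free and has projective dimension at most $1$. For a merge and a split respectively, there are exact sequences
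\begin{gather*}
0\to\In(R_n)\to\In(A_n)\to\In(A_{n+1})\to0,\\
0\to\In(A_n)\to\In(A_{n+1})\to\In(R_n)\to0 .
\end{gather*}
\end{lemma}

\begin{proof}
We use induction, starting from the unlink $A_0$. Comparing ranks shows that the omitted map has rank $0$. Its target is torsion-free, so it vanishes. Since $\In(R_n)$ is free, either sequence shows that $\In(A_{n+1})$ has projective dimension at most $1$. Its associated primes therefore have height at most $1$. But its torsion is annihilated by a power of $J$, by (A), and $J$ has height $2$. So there is no torsion.
\end{proof}

Define $\phi_n:\In(A_n)\to F$ as $P^{-g}L^{-\delta_+}\In(S)$, for any connected oriented cobordism $S$ from $A_n$ to $U$. Let $Z_n$ be its image. If $A_n$ is a knot, then $\phi_n(\iota_{A_n})=1$, so $Z_n=z^\natural(A_n)$.

By (B), the composite of the saddle with $\phi_{n+1}$ is $\phi_n$ for a merge and $P\phi_n$ for a split. So $Z_{n+1}=Z_n$ for a merge. As $A_{s-1}$ is the unknot, it follows that $Z_0=\dots=Z_{s-1}=\langle1\rangle$.

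Consider a split with $n\ge N-1$. Let $\beta$ be the map of the full twist, with $\omega$ chosen so that its multiplier is $V$ if $s=2$, and $T^{1/2}\Psi$ if $s=3$. The twist and the saddle take place in disjoint regions, so there is a commutative square
\[
\begin{array}{ccc}
\In(A_{n+1-N})&\longrightarrow&\In(R_{n-N})\\
\big\downarrow{\scriptstyle\beta}&&\big\downarrow\\
\In(A_{n+1})&\longrightarrow&\In(R_n).
\end{array}
\]
The top map is onto. This follows from Lemma~\ref{lem:pd} if $n\ge N$, and if $n=N-1$ the map merges two components of an unlink. The right-hand map is a twist on $s-2$ strands, so it is an isomorphism by the calculation of $B_0$, $B_1$ and $B_1'$. Therefore $\In(A_{n+1})$ is generated by the images of $\In(A_n)$ and $\beta$. Applying $\phi_{n+1}$, we obtain
\[
Z_{n+1}=\begin{cases}PZ_n+VZ_{n-1},&s=2,\\ PZ_n+\Psi Z_{n-5},&s=3.\end{cases}
\]

For $s=2$, this gives $Z_{2\ell}=Z_{2\ell+1}=J^\ell$.

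For $s=3$, the links $A_3$, $A_4$, $A_5$ are $K_{2,2}$, $K_{2,3}$, $K_{2,4}$. So $Z_0,\dots,Z_5$ are $\langle1\rangle,\langle1\rangle,\langle1\rangle,J,J,J^2$. Because $L^3\equiv L\Psi$ modulo $PJ^2$, we have
\[
PJ^2+\langle\Psi\rangle=\fa,\qquad P\fa+\Psi J=J\fa .
\]
With these identities, the recursion gives $Z_{n+6}=\fa Z_n$. Since $A_{2m}=K_{3,m}$, this proves Theorem~\ref{thm:torus}. \qed

\medskip
By Lemma~\ref{lem:pd} and \eqref{eq:uct}, the ideals of these knots commute with base change. In particular,
\begin{equation}\label{eq:ftorus}
f_\sigma(K_{2,2\ell+1})=\ell\min(\pi,\lambda),\qquad f_\sigma(K_{3,3k+1})=k\ord\sigma(\fa).
\end{equation}

Let $G(K)$ be the set of pairs $(g,\delta)$ with $P^gL^\delta\in z^\sharp(K)$. It is asked in \cite{KM} whether $G(K)$ is closed under the operation $(g,\delta)\mapsto(g+1,\delta-1)$, for $\delta>0$.

\begin{corollary}\label{cor:G}
The set $G(K_{3,11})$ contains $(0,8)$ but not $(1,7)$.
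\end{corollary}

\begin{proof}
The knot $K=K_{3,11}$ has genus $10$, and is obtained from the trefoil by three full twists on three strands. By Theorem~\ref{thm:ideal} and Proposition~\ref{prop:blowup}, $z^\sharp(K)$ contains $J^{10}$ and $\Psi^3J$. So it contains $L^8=\Psi^4+T^{-4}V^2P^8$.

Let $\sigma$ send every $T_i$ to $1+t\in\F_2[[t]]$. Then $\pi=4$, $\lambda=5$ and $\sigma(\Psi)=0$. So $f_\sigma(K)=\ord\sigma(J\fa^3)=40$, while $\sigma(PL^7)$ has order $39$.

Suppose $PL^7\in z^\sharp(K)$. By (A), the equation expressing this holds in $\Is(K)$ itself after multiplication by a power of $L$, so it survives the base change. After the base change, the merging map $\Is(K)=\In(K\sqcup U)\to\In(K)$ takes $\iota_K$ to $\iota_K$. Thus $\sigma(PL^7)\in z^\natural_\sigma(K)$, a contradiction.
\end{proof}

\section{Non-orientable surfaces}

\subsection*{Untying a band}

Assume $\lambda\le\pi$, and write $f=f_\sigma$. If $\lambda=0$ then $f=0$ by Theorem~\ref{thm:ideal}, so suppose $\lambda>0$. Then $V$, and hence $1+T^{-2}$, has positive order, and it follows that $\ord\sigma(\Psi)=2\lambda$. By Section 4, if $K'$ is obtained from $K$ by a right-handed full twist with linking number $w$, then
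\begin{equation}\label{eq:twist}
f(K')\le f(K)+\lfloor w^2/4\rfloor\lambda\qquad\text{for }|w|\le3 .
\end{equation}

\begin{proposition}\label{prop:band}
If $S$ is a cobordism from a knot $K_0$ to a knot $K_1$ consisting of a single band move, then $f(K_1)-f(K_0)\le\lambda\,\eta(S)$.
\end{proposition}

\begin{proof}
Fix the knot type of $K_1$. For a band $b$ on $K_1$ whose surgery yields a knot $K_b$, let $S_b$ be the cobordism from $K_b$ to $K_1$, and set
\[
\Phi(b)=f(K_b)+\lambda\,\eta(S_b).
\]
We must show that $\Phi(b)\ge f(K_1)$.

The surface $S_b$ can be drawn in $S^3$ as the union of $b$ and a thin annulus along $K_1$. If $n_b$ and $n_1$ are the framings that it induces on $K_b$ and $K_1$, then $\nu(S_b)=n_b-n_1$, so
\begin{equation}\label{eq:eta}
\eta(S_b)=\tfrac14(2+n_1-n_b).
\end{equation}

Take a disk that cuts across $b$ once and meets $K_1$ elsewhere in $w_1$ points, where $w_1=0$ or $1$. A right-handed full twist along it preserves the knot type of $K_1$ and replaces $b$ by a band $b'$. Its linking number $w$ with $K_b$ satisfies $|w|\le3$ and $w\equiv w_1\pmod2$. The twist raises $n_b$ by $w^2$ and $n_1$ by $w_1^2$, so it lowers $\eta$ by $\lfloor w^2/4\rfloor$. By \eqref{eq:twist},
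\[
\Phi(b')\le\Phi(b).
\]

Any crossing between $K_1$ and the core of $b$ can be changed by such a move: of the two crossing circles, one makes the change by a right-handed twist. A self-crossing of the core can be changed by two such moves, after sliding one strand along the other and over the end of the band. We can therefore make the core a short trivial arc without increasing $\Phi$. Then $K_b=K_1\#K_{2,m}$ for some odd $m$, and by moves with $w_1=0$ we can make $m$ positive.

For this band, $n_b-n_1=2m$, so $\eta=(1-m)/2$. By additivity and \eqref{eq:ftorus}, $f(K_b)=f(K_1)+\lambda(m-1)/2$. Hence $\Phi=f(K_1)$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:nonor}}

Let $S$ be any connected, normally immersed cobordism. Each double point can be replaced by a Hopf annulus, of the handedness that raises $\nu$ by $2$. We can also form the sum with a standard $\mathbb{RP}^2$ of Euler number $2$. Neither operation changes $\eta$, so we may take $S$ embedded and non-orientable.

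Isotope $S$ to be a concordance, followed by a collection of disjoint band moves from one knot to another, followed by a concordance. By the classification of surfaces, we can slide the bands over one another until each is non-orientable and has adjacent feet. Attaching them one at a time then gives a knot at every stage. As $\eta$ is additive, the inequality follows from Proposition~\ref{prop:band}.

For the converse, consider two cables of the same knot, with slopes $(p,q)$ and $(p',q')$ satisfying $|pq'-qp'|=2$. They differ by a band lying in the cabling torus, which induces the framings $pq$ and $p'q'$. By \eqref{eq:eta}, the cobordism from the first to the second has
\begin{equation}\label{eq:pinch}
\eta=\tfrac14(2+p'q'-pq).
\end{equation}
Suppose the valuation is real, that $\lambda>\pi>0$, and that the inequality holds with a constant $c$. Apply it in both directions to the torus knots of slopes $(0,1)$ and $(2,2\ell+1)$, and to those of slopes $(1,k+1)$ and $(3,3k+1)$. We find that
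\[
f_\sigma(K_{2,2\ell+1})-c\ell\qquad\text{and}\qquad f_\sigma(K_{3,3k+1})-2ck
\]
are bounded. By \eqref{eq:ftorus}, $c=\pi$ and $\ord\sigma(\fa)=2\pi$. But $J^3$, $L^2$ and $(1+T^{-2})P^2$ all have order greater than $2\pi$, a contradiction. \qed

\subsection*{Twists on many strands}

We can now go back and evaluate the remaining multipliers.

\begin{lemma}\label{lem:Bw}
Suppose $\lambda<\pi$, and put $n=\lfloor w^2/4\rfloor$. Then
\[
f_\sigma(K_{w,w+1})=\ord\sigma(B_w)=n\lambda\le\ord\sigma(B_w').
\]
\end{lemma}

\begin{proof}
Suppose at first only that $\lambda\le\pi$. Theorem~\ref{thm:nonor} and \eqref{eq:pinch} give
\[
f_\sigma(K_{w,w+1})\ge f_\sigma(K_{w-2,w-1})+(w-1)\lambda ,
\]
and so $f_\sigma(K_{w,w+1})\ge n\lambda$. This knot is obtained from the unknot by a full twist on $w$ strands. So $B_w$ and $B'_w$ have order at least $f_\sigma(K_{w,w+1})$. It remains to show that $h=B_w/L^n$ has order $0$ when $\lambda<\pi$. We normalize $B_w$ by the unit in Proposition~\ref{prop:blowup}.

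Put $\rho=P/L$, and let $A$ be the integral closure of $\SB[\rho]$. It is the intersection of the valuation rings of $\operatorname{Frac}(\SB)$ that contain $\SB[\rho]$. All of these have $\lambda\le\pi$, so $h\in A$. By Proposition~\ref{prop:blowup}, $L^n(h-1)\in\rho A$.

The ring $A$ is a $3$-dimensional affine domain, and $A/\langle\rho,L\rangle$ is finite over the $1$-dimensional ring $\SB/J$. So no minimal prime over $\rho A$ contains $L$. It follows that $h-1$ lies in the radical of $\rho A$.

Finally, $A\subset\SB[L^{-1}]$, so $\sigma$ extends to $A$, and it maps $A$ into the integrally closed ring $\cS$. If $\lambda<\pi$, then $\sigma(\rho)$ is in the maximal ideal, and hence so is $\sigma(h)-1$.
\end{proof}

\section{Satellites of the trefoil}

In this section $K$ is the right-handed trefoil, and we use the reduced theory. Let $Q\subset S^1\times D^2$ be a pattern knot of winding number $w$. Write $Q(K)$ for the untwisted satellite, and $Q_n$ for the satellite of the unknot with $n$ full twists.

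A right-handed twist along a crossing circle $O$ of linking number $0$ unknots $K$. It changes $Q(K)$ to $Q_0$, and the corresponding map has multiplier $B_0=1$.

\subsection*{An upper bound}

\begin{lemma}\label{lem:torus}
Suppose a $3$-manifold $Y$ contains a torus that is disjoint from a link $K'$ and meets $\omega$ once. Then $P$ annihilates $\In(Y,K')_\omega$.
\end{lemma}

\begin{proof}
By (F), multiplication by $P$ is defined by cutting down $2$-dimensional moduli spaces on $\mathbb R\times Y$ by the class $w_2$ at a point. Put the point in a neighborhood $T^2\times D^2$ of the torus, and stretch the neck along its boundary $T^3$.

The bundle on $T^3$ has two flat connections. They are irreducible and non-degenerate, and their gradings differ by $4$ mod $8$ \cite{BD}. The flat connection on $T^2\times D^2$ has index $0$. So all moduli spaces on $T^2\times D^2$ have dimension divisible by $4$, and one that meets a generic representative of $w_2$ has dimension at least $4$. The cut-down moduli spaces are therefore empty when the neck is long.
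\end{proof}

\begin{proposition}\label{prop:upper}
For every $\sigma$ and $Q$, we have $0\le f_\sigma(Q(K))-f_\sigma(Q_0)\le\pi$.
\end{proposition}

\begin{proof}
Apply \eqref{eq:floer} to the surgeries $\infty$, $-1$, $0$ on $O$. The first map is $\In(Q(K))\to\In(Q_0)$. It has multiplier $1$, which gives the first inequality.

Take the crossing disk, remove its two intersections with the companion solid torus, and join the resulting circles by an annulus in the boundary of that solid torus. Cap off along $O$ in the $0$-surgery. This is a torus that misses the knot and meets $\partial\omega$ once. By Lemma~\ref{lem:torus}, the image of the first map contains $P\In(Q_0)$, which gives the second inequality.
\end{proof}

\subsection*{The trace of $+1$-surgery}

Let $Y_n$ be $n$-surgery on $K$, and let $X_n:S^3\to Y_n$ be the trace. Abbreviate $\In(Y,U)$ to $\In(Y)$, and put $x_n=\In(X_n)(1)$. Let $\fm\subset\SB$ be the maximal ideal generated by the elements $T_i-1$.

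\begin{lemma}\label{lem:trace}
Let $\bar\cS$ be a local $\SB$-algebra in which $P=0$, and whose maximal ideal contains $\fm$. Then the annihilator of $x_1\in\In(Y_1;\bar\cS)$ in $\bar\cS$ is zero.
\end{lemma}

\begin{proof}
With coefficients $\SB/\fm=\F_2$, the group $\In(Y)$ is the framed instanton homology of $Y$. By \cite[Theorem 1.1]{LY}, with the constants for the trefoil calculated in \cite{GME}, its dimension for $Y_n$ is $4+|n-4|$, for any bundle, when $n\ne4$. So $\In(Y_1;\F_2)$ has dimension $7$ and $\In(Y_2;\F_2)_{\partial\omega}$ has dimension $6$. By \eqref{eq:floer}, $x_1$ is non-zero over $\F_2$. Writing $H=\In(Y_1;\SB)$, we conclude that $x_1\notin\fm H$.

Daemi and Scaduto \cite[Section 8]{DS1} show that the reduced homology of a knot in a homology sphere has the form $M\otimes\SB$. Here $M$ is a finitely generated module over $\F_2[T^{\pm1},x]$, and the base change is $T\mapsto T_1$, $x\mapsto P$. This base change is flat, since both rings are regular and its fibers are curves. Write $H=M\otimes\SB$.

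For non-zero $t\in\bar\F_2$, let $d_i(t)$ be the dimension of $\operatorname{Tor}_i$ of $M$ with the point $(T,x)=(t,0)$. The polynomial $P$ vanishes at both $(t,1,1)$ and $(1,t,1)$, and the corresponding dimensions for $H$ at these points are $d_i(t)$ and $d_i(1)$. But the web defining $H$ is a standard theta graph, whose edges can be cyclically permuted by an isotopy. Hence $d_i(t)=d_i(1)$ for all $t$.

The case $i=0$ shows that $M/xM$ is free over $\F_2[T^{\pm1}]$, so $H/PH$ is free over $\SB/\langle P\rangle$. After localizing at $\fm$, the element $x_1$ is part of a basis. So its annihilator in $H\otimes\bar\cS$ is zero.

Since $d_2(t)=0$ for all but finitely many $t$, we also have $d_2(1)=0$. So $H_{\fm}$ has projective dimension at most $1$. By \eqref{eq:uct}, $H\otimes\bar\cS$ injects into $\In(Y_1;\bar\cS)$.
\end{proof}

\subsection*{A lower bound}

\begin{proposition}\label{prop:lower}
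Suppose that $\lambda<\pi$ and that each $\sigma(T_i)-1$ has positive order. Let $u$ be the unknotting number of $Q_{-1}$, and put
\[
d=\lfloor w^2/4\rfloor\lambda+f_\sigma(Q_{-1})-f_\sigma(Q_0).
\]
Then $f_\sigma(Q(K))-f_\sigma(Q_0)\ge\min(d,\pi-u\lambda)$.
\end{proposition}

\begin{proof}
We write $C$ for reduced complexes over $\cS$. Over a valuation ring, the complex of a classical knot is the direct sum of one copy of $\cS$ and some two-step complexes $\cS\to\cS$ with non-zero differential. Let $\mathrm{pr}:C(Q_0)\to\cS$ be the projection to the first summand.

\emph{A class in $\In(Y_0)$.} Let $D\subset X_0$ be the core disk, with boundary $K$ in the incoming end. Remove a small ball at its center, together with a neighborhood of an arc from that ball to $Y_0$. What is left is again $X_0$. Carrying the pattern along the punctured disk gives an annulus from $Q(K)$ to a copy of $Q_0$ contained in a ball in $Y_0$. By (D), we have a map
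\[
t:\In(Q(K))\to H\bigl(C(Y_0)\otimes C(Q_0)\bigr).
\]
Let $y$ generate $\In(Q(K))$ modulo torsion, and put
\[
\zeta=L^u(1\otimes\mathrm{pr})\,t(y)\in\In(Y_0).
\]

The twist along $O$ shows that $K$ bounds a null-homologous disk in $([0,1]\times S^3)\#\CPb$. So this cobordism is a composite $X_0\cup Z$, for some $Z:Y_0\to S^3$. The map $(\In(Z)\otimes1)t$ comes from a null-homologous annulus, and has multiplier $1$. Therefore
\begin{equation}\label{eq:Z}
\In(Z)(x_0)=1,\qquad \ord\In(Z)(\zeta)=u\lambda+f_\sigma(Q(K))-f_\sigma(Q_0).
\end{equation}

\emph{Its images in $Y_1$.} Let $W:Y_0\to Y_1$ be the next cobordism in the surgery triangle, and $\omega$ its cocore. The composite $X_0\cup W$ is $X_1\#\CPb$, and its exceptional sphere $E$ meets $D$ once, at the center. On the boundary of a tubular neighborhood of $E$, our annulus cuts out the knot $Q_{-1}$. Inside the neighborhood it is the full-twist cobordism from $Q_{-1}$ to $Q_0$. So
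\[
(\In(W)\otimes1)\,t\qquad\text{and}\qquad(\In(W)_\omega\otimes1)\,t
\]
factor through $1\otimes\beta$ and $1\otimes\beta'$ respectively, where $\beta,\beta':C(Q_{-1})\to C(Q_0)$ are the chain maps with multipliers $B_w$ and $B_w'$.

By Lemma~\ref{lem:Bw}, on the summand $\cS$ of $C(Q_{-1})$ the maps $\mathrm{pr}\circ\beta$ and $\mathrm{pr}\circ\beta'$ are multiplication by elements of order at least $d$. On the other summands, $L^u$ is null-homotopic, by (A). Let $\bar\cS$ be the quotient of $\cS$ by the principal ideal of order $\min(\pi,u\lambda+d)$. We may assume that $\bar\cS\ne0$, as otherwise Proposition~\ref{prop:upper} gives the result. Over $\bar\cS$, both $L^u\mathrm{pr}\circ\beta$ and $L^u\mathrm{pr}\circ\beta'$ are null-homotopic. So the image $\bar\zeta\in\In(Y_0;\bar\cS)$ satisfies
\[
\In(W)_\omega(\bar\zeta)=0,\qquad \In(W)(\bar\zeta)=0 .
\]

\emph{Conclusion.} By \eqref{eq:floer}, the first equation implies that $\bar\zeta=ax_0$ for some $a\in\bar\cS$. A blow-up with $\omega$ empty does not change the map of a cobordism, so $\In(W)(x_0)=x_1$. The second equation now says that $ax_1=0$, and Lemma~\ref{lem:trace} gives $a=0$. Thus $\In(Z)(\zeta)$ vanishes in $\bar\cS$. By \eqref{eq:Z}, this is the required inequality.
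\end{proof}

\subsection*{Proof of Theorem~\ref{thm:cables}}

The base changes defining $f_r$, for $0<r<1$, and $f_*$ satisfy the hypotheses of Proposition~\ref{prop:lower}. By Lemma~\ref{lem:Bw},
\[
f_\sigma(K_{2k,2k-1})=k(k-1)\lambda .
\]
Apply Theorem~\ref{thm:nonor} and \eqref{eq:pinch} to the cables of slopes $(2j,2j-1)$, for $j=0,\dots,k$, and then to those of slopes $(2j,1)$. Both sequences begin with the unknot, and we obtain
\begin{equation}\label{eq:cableupper}
f_\sigma(C_{2k,2k-1})\le k^2\lambda,\qquad f_\sigma(C_{2k,1})\le k\lambda .
\end{equation}

For the $(2k,2k-1)$ pattern, $Q_{-1}$ is the unknot. So $u=0$ and $d=k^2\lambda-k(k-1)\lambda=k\lambda$. Propositions~\ref{prop:upper} and~\ref{prop:lower}, with \eqref{eq:cableupper}, give
\[
f_\sigma(C_{2k,2k-1})-f_\sigma(K_{2k,2k-1})=\min(k\lambda,\pi).
\]
This is the first assertion. The functions $k\mapsto\min(k,j)$ are linearly independent, and hence so are the homomorphisms $f_{1/j}$.

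For the $(2k,1)$ pattern, $Q_0$ is the unknot and $Q_{-1}$ is the mirror image of $K_{2k,2k-1}$. So again $d=k\lambda$. In the case of $f_*$ we have $\pi-u\lambda>d$, and therefore $f_*(C_{2k,1})=k$.

Finally, let $S\subset B^4$ be an embedded, connected, non-orientable surface with boundary $C_{2k,1}$. Theorem~\ref{thm:nonor} gives
\[
k\le\tfrac12b_1(S)-\tfrac14\nu(S).
\]
Since the winding number is even, $C_{2k,1}$ has the signature of $K_{2k,1}$, which is zero \cite{Litherland}. The Gordon--Litherland inequality \cite{GL} then says that $|\nu(S)|\le2b_1(S)$. Hence $b_1(S)\ge k$. The $k$ band moves used for \eqref{eq:cableupper} give a surface with $b_1=k$, so $\gamma_4(C_{2k,1})=k$. \qed

\begin{thebibliography}{99}

\bibitem{Ballinger} W. Ballinger. Concordance invariants from the $E(-1)$ spectral sequence on Khovanov homology. arXiv:2004.10807.

\bibitem{Batson} J. Batson. Nonorientable slice genus can be arbitrarily large. \emph{Math. Res. Lett.} 21, 2014.

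\bibitem{BD} P. J. Braam and S. K. Donaldson. Floer's work on instanton homology, knots and surgery. In \emph{The Floer memorial volume}. Birkh\"auser, 1995.

\bibitem{DISST} A. Daemi, H. Imori, K. Sato, C. Scaduto, and M. Taniguchi. Instantons, special cycles, and knot concordance. arXiv:2209.05400.

\bibitem{DS1} A. Daemi and C. Scaduto. Equivariant aspects of singular instanton Floer homology. arXiv:1912.08982.

\bibitem{DS2} A. Daemi and C. Scaduto. Chern--Simons functional, singular instantons, and the four-dimensional clasp number. arXiv:2007.13160.

\bibitem{DK} S. K. Donaldson and P. B. Kronheimer. \emph{The geometry of four-manifolds}. Oxford University Press, 1990.

\bibitem{GME} S. Ghosh and M. Miller Eismeier. Framed instanton homology and Fr{\o}yshov's $q_3$ invariant. arXiv:2511.18885.

\bibitem{GL} C. McA. Gordon and R. A. Litherland. On the signature of a link. \emph{Invent. Math.} 47, 1978.

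\bibitem{KM-gtes} P. B. Kronheimer and T. S. Mrowka. Gauge theory for embedded surfaces, I. \emph{Topology} 32, 1993.

\bibitem{KM-unknot} P. B. Kronheimer and T. S. Mrowka. Khovanov homology is an unknot-detector. \emph{Publ. Math. IH\'ES} 113, 2011.

\bibitem{KM-def} P. B. Kronheimer and T. S. Mrowka. A deformation of instanton homology for webs. \emph{Geom. Topol.} 23, 2019.

\bibitem{KM-BN} P. B. Kronheimer and T. S. Mrowka. Instantons and Bar-Natan homology. arXiv:1910.11128.

\bibitem{KM} P. B. Kronheimer and T. S. Mrowka. Instantons and some concordance invariants of knots. arXiv:1910.11129.

\bibitem{LY} Z. Li and F. Ye. Instanton dimensions of knot surgeries over arbitrary fields. arXiv:2511.17877.

\bibitem{Litherland} R. A. Litherland. Signatures of iterated torus knots. In \emph{Topology of low-dimensional manifolds}, Lecture Notes in Math. 722. Springer, 1979.

\bibitem{OSS} P. Ozsv\'ath, A. Stipsicz, and Z. Szab\'o. Concordance homomorphisms from knot Floer homology. \emph{Adv. Math.} 315, 2017.

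\bibitem{OSS2} P. Ozsv\'ath, A. Stipsicz, and Z. Szab\'o. Unoriented knot Floer homology and the unoriented four-ball genus. \emph{Int. Math. Res. Not.}, 2017.

\bibitem{OS} P. Ozsv\'ath and Z. Szab\'o. Holomorphic disks and knot invariants. \emph{Adv. Math.} 186, 2004.

\bibitem{Scaduto} C. Scaduto. Instantons and odd Khovanov homology. \emph{J. Topol.} 8, 2015.

\end{thebibliography}

\end{document}
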